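# Removing one colour: a short proof that finite dynamic asymptotic dimension equals asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bönicke proved that the dynamic asymptotic dimension of a principal étale groupoid with compact, totally disconnected unit space is either infinite or equal to its asymptotic dimension. We give a short proof by descent: if the first number were finite and larger than the second, one colour class could be distributed among the others. We also give short proofs of his Morita, union and product theorems.

## 1. Introduction

All groupoids are locally compact, Hausdorff and étale. We write $\operatorname{dad}(G)$ for the dynamic asymptotic dimension of Guentner, Willett and Yu [GWY], and $\operatorname{asdim}(G)$ for the asymptotic dimension of $G$ in its canonical coarse structure $\mathcal E_G$. Both definitions are recalled below. Our subject is the main theorem of [B].

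**Theorem 1** ([B, Theorem B]). *Let $G$ be a principal groupoid with compact, totally disconnected unit space. Then $\operatorname{asdim}(G)\le\operatorname{dad}(G)$, with equality if $\operatorname{dad}(G)<\infty$.*

In [B] the groupoid is also assumed to be $\sigma$-compact. We do not need this.

**Known proofs.** Dichotomies of this kind were proved by Yamauchi [Y] for graphs of large girth and by Delabie and Tointon [DT] for box spaces. Conley, Jackson, Marks, Seward and Tucker-Drob [CJMST] treated Borel asymptotic dimension and free actions on zero-dimensional spaces, and Pilgrim [P2] treated certain isometric actions. Bönicke adapted the argument of [CJMST] to groupoids.

All the proofs known to me follow one scheme. Starting from a cover by $D+1$ sets, they recolour every set and merge the results by a finite union theorem. In [CJMST] and [B] this requires a tower of scales, one for each set, and a quantitative union theorem for $D+1$ pieces [B, Lemmas 3.5 and 3.6]. To make the new colourings continuous, [B] spreads decompositions of the fibres along bisections and then pushes them to the unit space through a clopen fundamental domain [B, Lemmas 3.7 and 3.8].

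**What is new.** We simplify both halves of this argument.

1. We recolour *one* set and leave the others alone. This removes one colour, which already contradicts the minimality of $\operatorname{dad}(G)$. Each dimension hypothesis is used once, and the tower of scales and the many-piece union theorem disappear.
2. We obtain continuity by extending colourings from finite sets and using compactness. No decompositions are transported along bisections, and no fundamental domain is needed.

We keep one ingredient of the earlier proofs, the elementary two-set observation in Lemma 3. The conclusion of Lemma 4 is essentially that of [B, Lemma 3.8], but its proof is different. Sections 2 and 3 contain the complete proof of Theorem 1.

Section 4, which is not needed for Theorem 1, proves the other theorem stated in the introduction of [B].

**Theorem 2** ([B, Theorem A]). *Let $G$ and $H$ be groupoids.*

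1. *If $G$ and $H$ are Morita equivalent, then $\operatorname{dad}(G)=\operatorname{dad}(H)$.*
2. *$\operatorname{dad}(G)=\max_{U\in\mathcal U}\operatorname{dad}(G|_U)$ for every finite open cover $\mathcal U$ of $G^0$.*
3. *$\operatorname{dad}(G\times H)\le\operatorname{dad}(G)+\operatorname{dad}(H)$.*

The substantial part is (3). In [B], and in [P1] for free actions, it is proved by the Kolmogorov–Ostrand method of multiple covers, following [BDLM]. We replace that method by an explicit colouring of the product. Our proofs of (1) and (2) are shortened forms of those in [B].

No result from the cited papers is used in any proof below.

## 2. Small sets

Let $G$ be a groupoid with unit space $X$ and range and source maps $r,s$. Call a subset of $G$ *bounded* if it is relatively compact. Products of open, compact or bounded sets are again open, compact or bounded, respectively. A bounded set is covered by finitely many open sets on which $r$ is injective, so it meets the fibres of $r$ in finite sets of uniformly bounded size.

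A *scale* is a bounded open set $K=K^{-1}$ that contains $K^0:=r(K)$. Every bounded set lies in a scale, and $K\subseteq K^2\subseteq K^3\subseteq\cdots$ are all scales.

For $A\subseteq X$ let $K|_A=\{g\in K: r(g),s(g)\in A\}$. A *$K$-path in $A$* is a composable sequence $g_1,\dots,g_n$ in $K|_A$. Its *vertices* are $r(g_1),s(g_1),\dots,s(g_n)$. The products $g_1\cdots g_n$ of these paths form the groupoid $\langle K|_A\rangle$.

Call $A$ *$K$-small* if $\langle K|_A\rangle$ is bounded. This property is preserved when $A$ or $K$ shrinks. The definition of [GWY] reads:

> $\operatorname{dad}(G)\le d$ if, for every scale $K$, the set $K^0$ is covered by $d+1$ open $K$-small sets.

The following observation underlies the usual union theorems; compare [BDLM] and [B, Lemma 2.7].

**Lemma 3.** *Let $K\subseteq L$ be scales. If $A$ is $L^3$-small and $\langle K|_B\rangle\subseteq L$, then $A\cup B$ is $K$-small.*

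*Proof.* Cut a $K$-path in $A\cup B$ at each interior vertex that lies in $A$. The interior vertices of each piece lie in $B$, so the product of the piece lies in $KLK\subseteq L^3$. Every piece other than the first and last has both ends in $A$. Hence the whole product lies in the bounded set $L^3\cup L^3\langle L^3|_A\rangle L^3$. ∎

## 3. Proof of Theorem 1

Let $G$ be principal, with $X$ compact and totally disconnected. Then $X$, and hence $G$, has a basis of compact open sets. So every bounded set lies in a compact open scale containing $X$. In the proof of Theorem 1, the letters $K$ and $L$ denote only such scales.

### The two definitions as colouring problems

The coarse structure $\mathcal E_G$ consists of the subsets of the sets
$$E_K=\{(g,h): r(g)=r(h),\ g^{-1}h\in K\}.$$
By definition, $\operatorname{asdim}(G)\le d$ if for every $K$ there are $L$ and a cover of $G$ by $d+1$ families of sets $T$ with $T\times T\subseteq E_L$, such that $E_K$ never joins two distinct sets of the same family.

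Equivalently, $G$ can be coloured with $d+1$ colours so that the ends of every monochromatic path in the graph $E_K$ are $E_L$-related. Indeed, given a cover, colour each point by a family that covers it. Given a colouring, take its monochromatic components.

Since $G$ is principal, we may write an arrow $g$ as the pair $(r(g),s(g))$ and regard $K$ as a graph on $X$. A *$(K,L)$-colouring* of $Y\subseteq X$ is a map $c:Y\to\{0,\dots,d\}$ such that
$$\langle K|_{c^{-1}(j)}\rangle\subseteq L\quad\text{for all }j.$$
In words, the ends of every monochromatic $K$-path are $L$-related. The two dimensions now differ only by a continuity requirement:

* **(a)** $\operatorname{asdim}(G)\le d$ if and only if for every $K$ there are $L$ and a $(K,L)$-colouring $X\to\{0,\dots,d\}$.
* **(b)** $\operatorname{dad}(G)\le d$ if and only if for every $K$ there are $L$ and a *continuous* $(K,L)$-colouring $X\to\{0,\dots,d\}$.

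For (a), note that $s$ maps each fibre $r^{-1}(x)$ bijectively onto the orbit of $x$. This bijection turns $E_K$ into $K$ and $E_L$ into $L$, because $g^{-1}h=(s(g),s(h))$. So a colouring of $X$ pulls back to $G$ along $s$, and a colouring of $G$ gives one of $X$ by choosing one fibre for each orbit. Statement (b) holds because every finite open cover of $X$ can be shrunk to a clopen partition.

### Continuity on a small set

**Lemma 4.** *If a clopen $K$-small set $Y$ has a $(K,L)$-colouring $c:Y\to\{0,\dots,d\}$, then it has a continuous one with the same set of colours.*

*Proof.* The classes of the equivalence relation $R=\langle K|_Y\rangle$ are the components of the graph $K|_Y$. As $R$ is bounded, they have at most $N$ points each, for some $N\geq 1$. Hence $\langle K|_A\rangle=(K|_A)^N$ is compact open for every clopen $A\subseteq Y$.

For a continuous map $b:Y\to\{0,\dots,d\}$, let $Z(b)$ be the union of the components on which $b$ fails to be a $(K,L)$-colouring. Then
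$$Z(b)=r(RF),\qquad\text{where}\quad F=\Big(\bigcup_j\langle K|_{b^{-1}(j)}\rangle\Big)\setminus L .$$
Both $R$ and $F$ are compact open, so $Z(b)$ is clopen.

Each component is finite, and clopen sets separate points, so some continuous $b$ agrees with $c$ on that component. Thus $\bigcap_b Z(b)=\emptyset$. By compactness, $Z(b_1)\cap\dots\cap Z(b_p)=\emptyset$ for some $b_1,\dots,b_p$.

Give $y\in Y$ the colour $b_k(y)$, where $k$ is least with $y\notin Z(b_k)$. The index $k$ is locally constant and is constant on each component. So this is a continuous $(K,L)$-colouring. ∎

### Removing one colour

*Proof of Theorem 1.* Comparing (a) and (b) gives $\operatorname{asdim}(G)\le\operatorname{dad}(G)$. Suppose that
$$\operatorname{asdim}(G)<D:=\operatorname{dad}(G)<\infty,$$
and let $K$ be given.

By (a), there is a $(K,L)$-colouring $X\to\{0,\dots,D-1\}$ for some $L\supseteq K$. By (b), there is a partition of $X$ into clopen $L^3$-small sets $X_0,\dots,X_D$. The last set is in particular $K$-small, so Lemma 4 gives a continuous $(K,L)$-colouring $b:X_D\to\{0,\dots,D-1\}$. The $D$ open sets
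$$X_j\cup b^{-1}(j),\qquad j=0,\dots,D-1,$$
cover $X$, and they are $K$-small by Lemma 3. Since $K$ was arbitrary, $\operatorname{dad}(G)\le D-1$, a contradiction. ∎

**Non-compact unit spaces.** The extension in [B, Theorem 3.9] follows, again without $\sigma$-compactness: *if $G$ is principal, $X$ is totally disconnected and $\operatorname{dad}(G)<\infty$, then $\operatorname{dad}(G)\le\operatorname{asdim}(G)$.*

Indeed, given any scale $K$, choose a compact open set $W$ with $K^0\subseteq W\subseteq X$. Restricting covers shows that neither dimension increases on passing to the clopen subgroupoid $G|_W$. Theorem 1 for $G|_W$ then covers $K^0$ by at most $\operatorname{asdim}(G)+1$ open $K$-small sets.

## 4. Proof of Theorem 2

In this section groupoids and scales are arbitrary, as in Section 2.

### (1) Morita invariance

Let $\psi:Z\to X$ be a surjective local homeomorphism from a locally compact Hausdorff space. The corresponding *blow-up* of $G$ is
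$$G^\psi=\{(z,g,w): \psi(z)=r(g),\ \psi(w)=s(g)\},$$
a closed subset of $Z\times G\times Z$. As in [B], two groupoids are Morita equivalent if they have isomorphic blow-ups. So we must show that $\operatorname{dad}(G^\psi)=\operatorname{dad}(G)$.

For a scale $K$ of $G$ and a relatively compact open set $C\subseteq Z$, put $K_C=G^\psi\cap(C\times K\times C)$. This is a scale with units $C\cap\psi^{-1}(K^0)$, and every bounded subset of $G^\psi$ lies in such a scale.

Let $U\subseteq C$. Every $K_C$-path in $U$ projects to a $K$-path in $\psi(U)$. Every $K$-path in $\psi(U)$ arises in this way, by lifting its vertices. Hence $U$ is $K_C$-small if and only if $\psi(U)$ is $K$-small.

Pulling covers back by $V\mapsto C\cap\psi^{-1}(V)$ now gives $\operatorname{dad}(G^\psi)\le\operatorname{dad}(G)$. Choosing $C$ with $\psi(C)\supseteq K^0$ and pushing covers forward by $U\mapsto\psi(U\cap C)$ gives the reverse inequality. ∎

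### (2) Finite unions

Let $U\subseteq X$ be open. A scale $K$ of $G|_U$ is a scale of $G$ that lies in $G|_C$ for some compact $C\subseteq U$. Since $G|_C$ is closed, a subset of $U$ that is $K$-small in $G$ is also $K$-small in $G|_U$. Thus $\operatorname{dad}(G|_U)\le\operatorname{dad}(G)$.

For the reverse inequality, by induction it suffices to treat an open cover $X=U\cup V$ where both restrictions have dimension at most $d$. Given a scale $K$, cover $K^0$ by open sets $U',V'$ with compact closures in $U,V$ respectively.

Since $K|_{V'}$ is a scale of $G|_V$, we can cover $K^0\cap V'$ by open $K$-small sets $B_0,\dots,B_d\subseteq V'$. Choose a scale $L\supseteq K$ containing every $\langle K|_{B_j}\rangle$. In the same way, cover $K^0\cap U'$ by open $L^3$-small sets $A_0,\dots,A_d\subseteq U'$. The sets $A_j\cup B_j$ cover $K^0$ and are $K$-small by Lemma 3. ∎

### (3) Products

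We first describe the idea for graphs. Given colourings $a$ and $b$ of the factors with values in $\{0,\dots,m\}$ and $\{0,\dots,n\}$, colour the product by
$$c(x,y)=a(x)+\max\{b(z):\operatorname{dist}(y,z)\le a(x)\}.$$
If $a$ increases along an edge of the product, the new ball contains the old one, so $c$ increases strictly. Both summands are therefore constant along monochromatic paths.

This formula was suggested by the staircase triangulation of a product of simplices. Arrays of sets resembling the $Y_{ij}$ below, with a different separation pattern, appear in Dydak's work [D]. We now carry out the construction with open sets.

*Proof of (3).* Assume that $m=\operatorname{dad}(G)$ and $n=\operatorname{dad}(H)$ are finite. It suffices to consider scales of the form $K\times L$. Cover $K^0$ by open $K$-small sets $U_0,\dots,U_m$. Choose a scale $P\supseteq\overline L$ of $H$, and cover $P^0$ by open $P^{2m+1}$-small sets $V_0,\dots,V_n\subseteq P^0$.

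For $M\subseteq H$ and $A\subseteq H^0$, write $M\cdot A=r(M\cap s^{-1}(A))$. We claim that $P^m\cdot V_j$ is $L$-small. Let $h_1,\dots,h_t$ be an $L$-path in this set, with vertices $y_0,\dots,y_t$. Choose $p_k\in P^m$ with $r(p_k)=y_k$ and $s(p_k)\in V_j$. The arrows $p_{k-1}^{-1}h_kp_k$ form a $P^{2m+1}$-path in $V_j$. So $h_1\cdots h_t$ lies in the bounded set $P^m\langle P^{2m+1}|_{V_j}\rangle P^m$, proving the claim.

Choose compact sets $C_{0j}\subseteq V_j$ that together cover $\overline{L^0}$. Proceed recursively for $i=0,\dots,m$. Given the compact subset $C_{ij}$ of the open set $P^i\cdot V_j$, choose an open set $O_{ij}\supseteq C_{ij}$ with compact closure in $P^i\cdot V_j$, and put
$$C_{i+1,j}=\overline{O_{ij}}\cup\big(\overline L\cdot\overline{O_{ij}}\big)\subseteq P^{i+1}\cdot V_j .$$
For $0\le i\le m$, $0\le j\le n$ and $0\le k\le m+n$, define the open sets
$$Y_{ij}=O_{ij}\setminus\bigcup_{l>j}C_{il},\qquad W_k=\bigcup_{i+j=k}U_i\times Y_{ij}.$$
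Each $Y_{ij}$ lies in $P^m\cdot V_j$, so it is $L$-small.

The sets $W_k$ cover $K^0\times L^0$. Given $(x,y)$, choose $i$ with $x\in U_i$ and then the largest $j$ with $y\in C_{ij}$. Such a $j$ exists because $C_{ij}\supseteq C_{0j}$, and then $(x,y)\in W_{i+j}$.

Finally, each $W_k$ is $(K\times L)$-small. If $i+j=i'+j'$ and $i<i'$, then $j>j'$, so
$$L\cdot Y_{ij}\subseteq C_{i+1,j}\subseteq C_{i'j}\qquad\text{and}\qquad C_{i'j}\cap Y_{i'j'}=\emptyset.$$
Since $L=L^{-1}$, a $(K\times L)$-path in $W_k$ therefore stays in a single rectangle $U_i\times Y_{ij}$. Its product lies in one of the finitely many bounded sets $\langle K|_{U_i}\rangle\times\langle L|_{Y_{ij}}\rangle$. Hence $\operatorname{dad}(G\times H)\le m+n$. ∎
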